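\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\W}{{\cal W}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bP}{\bar\Phi}

\begin{document}
\title{Capacity and Entropy Tests for the Dynamical Brownian Web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical Brownian web (DyBW) is a stationary Markov process of Brownian
webs, constructed by Newman, Ravishankar and Schertzer by switching marked
$(1,2)$ points. By their main theorem, the path $B^\tau$ from the origin is a
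Brownian motion at each fixed dynamical time $\tau$. We replace the fixed time
by an arbitrary compact set $E$ of times and give two sharp tests. First, the
probability that some $B^\tau$ with $\tau\in E$ stays forever between two
boundaries is comparable to an explicit capacity of $E$. The boundaries need no
regularity; we assume only that the survival probability of a single Brownian
motion decays polynomially at all scales. Second, an integral test involving
the entropy of $E$ decides whether some $B^\tau$ with $\tau\in E$ exceeds
$\psi(t)\sqrt t$ at arbitrarily large times, for any nondecreasing $\psi$. As a
consequence we find the exact Hausdorff dimensions of the subdiffusive and
superdiffusive exceptional times, for which only bounds were known, and we
settle the critical cases.
\end{abstract}

\section{Introduction}
\label{intro}

In \cite{NRS10}, Newman, Ravishankar and Schertzer constructed the dynamical
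Brownian web $\{\W(\tau)\}_{\tau\ge0}$, a process proposed by Howitt and Warren
\cite{HW09}. Their main result about it, Theorem 6.2 of \cite{NRS10}, says that
the process is stationary and Markov, that $\W(\tau)$ is a Brownian web for each
fixed $\tau$, and that the webs at two fixed times form a sticky pair. Thus an
almost sure property of Brownian motion holds for the path $B^\tau\in\W(\tau)$
from the origin at all $\tau$ in any given countable set. On uncountable sets
this can fail, and the study of such exceptional times was one motivation for
the construction.

Here we strengthen that description of $B^\tau$ from fixed dynamical times to
arbitrary compact sets of them. We find necessary and sufficient conditions for
such a set to contain a time at which $B^\tau$ grows unusually slowly, or
unusually fast.

\subsection{Slow and Fast Paths}

{\bf Slow paths.} Let $q(t)$ be the probability that a Brownian motion stays
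between two given boundaries up to time $t$. If $q$ tends to zero and
satisfies a doubling condition, we show that with positive probability some
$B^\tau$ stays between them forever if and only if
\[
\int_1^\infty\frac{dt}{t^{3/2}q(t)}<\infty .
\]
If $q$ also satisfies the reverse doubling condition, the probability of
finding such a $\tau$ in a compact set $E\subset[0,1]$ is comparable to the
capacity of $E$ in the kernel $1/q(r^{-2})$ (Theorem \ref{capacity}). For square
root boundaries $q(t)\asymp t^{-p/2}$, where $p$ is an Ornstein--Uhlenbeck
eigenvalue. The exceptional times then have dimension $1-p$ if $p<1$, and there
are none if $p\ge1$. In particular, almost surely,
\begin{equation}\label{Kstar}
\inf_{\tau\ge0}\ \limsup_{t\to\infty}\frac{|B^\tau(t)|}{\sqrt t}=K_*\approx1.307,
\qquad\text{where}\quad K_*\int_0^{K_*}e^{u^2/2}du=e^{K_*^2/2}.
\end{equation}

\noindent{\bf Fast paths.} Theorem \ref{entropy} extends the
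Kolmogorov--Erd\H{o}s test for upper functions from one dynamical time to any
compact set of them. It implies that, almost surely,
\begin{equation}\label{one}
\max_{\tau\ge0}\ \limsup_{t\to\infty}\frac{B^\tau(t)}{\sqrt{t\log t}}=1,
\end{equation}
and that the times at which this $\limsup$ is at least $a\in(0,1]$ have
dimension $1-a^2$.

\subsection{Earlier Work}

The closest results concern the dynamical discrete web, which converges to the
DyBW by a theorem of Ravishankar and Saha \cite{RS22}. Fontes, Newman,
Ravishankar and Schertzer \cite{FNRS09} found times at which the walk from the
origin stays above $-j-K\sqrt t$. They gave upper and lower bounds on the
dimension of these times, which do not match, and outlined the extension to the
DyBW. Their upper bound comes from the survival exponent of a square root
boundary, and it is the one that turns out to be sharp in the continuum. Jenkins
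\cite{J11} found two-sided subdiffusive times for large $K$, again with
dimension bounds that do not match. He also showed that
$\sup_\tau\limsup_t$ in the discrete analogue of (\ref{one}) is positive and
finite, and bounded the dimension of the superdiffusive times from below. We
work in the continuum only, and do not claim our results for the discrete web.

The form of our answers has precedents. Capacity criteria for percolation on
trees are due to Lyons \cite{L92}, and series tests for dynamical percolation on
trees appear in \cite{HPS97,PSS09}. Khoshnevisan, Levin and M\'endez-Hern\'andez
\cite{KLM06} gave an integral test involving the entropy of $E$ for a different
model, the dynamical random walk. The role of packing dimension for fast points
was found by Khoshnevisan, Peres and Xiao \cite{KPX00}. The constant $K_*$ is
also the critical constant for two-sided slow points of Brownian motion
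\cite{D83,GP83}.

Our existence proofs use the second moment method, as in \cite{FNRS09,J11}, with
two-point estimates that are accurate up to constants. The upper bound by
capacity needs a further argument, because the DyBW has neither the tree
structure nor the independence used in \cite{L92}. We combine a first passage
argument of Fitzsimmons and Salisbury \cite{FS89} with a test function made of
martingale increments in the path time $t$.

\subsection{Outline of the Paper}

Section \ref{web} lists the properties of the DyBW that we use. The capacity
test and its consequences are stated in Section \ref{slow}, and the entropy test
and its consequences in Section \ref{fast}. All proofs are in Section
\ref{proofs}.

\section{The Dynamical Brownian Web}
\label{web}

The Brownian web \cite{TW98,FINR04} is a system of coalescing Brownian motions
starting from every point of space-time. In \cite{NRS10} its $(1,2)$ points
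receive Poisson marks, each carrying a dynamical time, and $\W(\tau)$ is
obtained by switching the points marked by time $\tau$.

A {\it $\theta$-coupled pair} \cite{HW09} is a pair $(B,B')$ of standard Brownian
motions in a common filtration $\{{\cal F}_t\}$ such that
\[
\langle B,B'\rangle_t=\Lambda_t:=\int_0^t\one_{B(u)=B'(u)}\,du
\qquad\text{and}\qquad |B-B'|-2\theta\Lambda\ \text{ is a martingale.}
\]
These conditions determine a Markov process, called a $1/(2\theta)$-sticky pair
in \cite{NRS10}. The rescaling $\pi\mapsto c^{-1}\pi(c^2\cdot)$ of both paths
changes $\theta$ into $c\theta$. We use the following known facts.

\begin{itemize}
\item[(W1)] The process $\W(\tau)$ is stationary and Markov. The pair
$(\W(\tau),\W(\tau+\theta))$ is a $1/(2\theta)$-sticky pair of Brownian webs. In
particular it is exchangeable, and $(B^\tau,B^{\tau+\theta})$ is
$\theta$-coupled \cite[Theorem 6.2(a)--(c)]{NRS10}.
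\item[(W2)] Almost surely, $\tau\mapsto\W(\tau)$ is right-continuous
\cite{RS22}, and for every $\tau$ the path $B^\tau$ from the origin is unique
\cite[Proposition 6.1]{NRS10}. Hence $\tau\mapsto B^\tau$ is right-continuous for
locally uniform convergence, and has at most countably many discontinuities. For
fixed $t$, the map $\tau\mapsto B^\tau(t)$ is piecewise constant
\cite[Theorem 6.2(d)]{NRS10}. By stationarity, it almost surely has no jump at a
given $\tau$.
\item[(W3)] All paths $B^\tau$ with $\tau\le\e$ lie below a single Brownian
motion with drift $\e$, the rightmost path of the Brownian net
\cite[Propositions 5.3 and 6.1]{NRS10}.
\item[(W4)] By construction, the parts of the DyBW in disjoint slabs
$\R\times(s,t)$ are independent.
\end{itemize}

By (W1), the law of the DyBW is unchanged if space, path time and dynamical time
are multiplied by $c$, $c^2$ and $c^{-1}$. So a separation $r$ in dynamical time
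corresponds to path time $r^{-2}$.

\section{Subdiffusive Times}
\label{slow}

\subsection{The Capacity Test}

Let $g_-,g_+:[0,\infty)\to[-\infty,\infty]$ be arbitrary functions. Define
closed convex sets of continuous paths, which we call {\it tubes}, by
\[
A(t)=\{\pi:\ g_-(u)\le\pi(u)\le g_+(u)\text{ for all }u\le t\},\qquad
A=\bigcap_tA(t),
\]
and let $q(t)=\P(B^0\in A(t))$. We assume throughout that $q(1)>0$ and
$q(t)\to0$. We consider two conditions, with constants $c_0,\alpha,\beta>0$:
\begin{align}
q(t)/q(s)&\ge c_0\,(s/t)^\beta\qquad\text{for }1\le s\le t,\tag{D}\\
q(t)/q(s)&\le c_0^{-1}(s/t)^\alpha\quad\ \text{for }1\le s\le t.\tag{D$'$}
\end{align}
Set $\varphi(r)=1/q(r^{-2})$ for $0<r\le1$ and $\varphi(0)=\infty$. For a compact
set $E\subset[0,1]$ let
\[
\Cp(E)=\Big[\inf_\nu\iint\varphi(|\tau-\sigma|)\,\nu(d\tau)\nu(d\sigma)\Big]^{-1},
\]
where $\nu$ ranges over probability measures on $E$.

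\begin{teo}\label{capacity}
Assume {\rm(D)}. The following hold with constants $c,C\in(0,\infty)$ that depend
only on $q(1)$ and the constants in the assumed conditions.
\begin{itemize}
\item[(a)] For every compact $E\subset[0,1]$,
$\ \P(\exists\tau\in E:B^\tau\in A)\ge c\,\Cp(E)$.
\item[(b)] With $I=\int_1^\infty t^{-3/2}q(t)^{-1}dt$, we have
$\ c/I\le\P(\exists\tau\in[0,1]:B^\tau\in A)\le C/I$.
\item[(c)] If {\rm(D$'$)} also holds, then for every compact $E\subset[0,1]$,
\[
c\,\Cp(E)\le\P(\exists\tau\in E:B^\tau\in A)\le C\,\Cp(E).
\]
\end{itemize}
\end{teo}

\begin{rmk}\rm
Condition (D) says that $q(4t)\ge cq(t)$. By positive association it holds for
every one-sided tube with $g_-(t)\le K\sqrt t$ for $t\ge1$. By the Gaussian
correlation inequality \cite{R14} it holds for every symmetric tube with
$g_+(t)\ge K\sqrt t$ for $t\ge1$, where $K>0$. We do not know whether (D$'$) can
be dropped in (c).
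\end{rmk}

\subsection{Square Root Boundaries}

For $-\infty\le a<b\le\infty$ with $(a,b)\ne\R$, let
\[
{\cal S}(a,b)=\{\tau\ge0:\ a\sqrt t\le B^\tau(t)\le b\sqrt t\text{ for all large }t\}.
\]
Let $p=p(a,b)>0$ be the lowest Dirichlet eigenvalue of
$v\mapsto-v''+xv'$ in $L^2((a,b),e^{-x^2/2}dx)$. It is continuous in $(a,b)$ and
strictly decreases as the interval grows.

\begin{cor}\label{roots}
\begin{itemize}
\item[(1)] A compact set $E\subset[0,1]$ meets ${\cal S}(a,b)$ with positive
probability if and only if it has positive capacity in the Riesz kernel
$r^{-p}$.
\item[(2)] Almost surely, ${\cal S}(a,b)$ is empty if $p\ge1$ and has Hausdorff
dimension $1-p$ if $p<1$.
\end{itemize}
\end{cor}

The function $v(x)=x$ shows that $p(0,\infty)=1$. The function
$v(x)=e^{x^2/2}-x\int_0^xe^{u^2/2}du$ shows that $p(-K_*,K_*)=1$, which gives
(\ref{Kstar}). For $K>0$, the times at which $B^\tau(t)\ge-j-K\sqrt t$ for some
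$j$ and all $t$ form a set between ${\cal S}(-K,\infty)$ and
${\cal S}(-K-\e,\infty)$. This set, the continuum version of the one studied in
\cite{FNRS09}, therefore has dimension $1-p(-K,\infty)$. The two-sided set of
\cite{J11} likewise has dimension $1-p(-K,K)$ for $K>K_*$.

\section{Superdiffusive Times}
\label{fast}

Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing. For a bounded set
$E\subset[0,\infty)$, let $N_E(\e)$ be the largest number of points of $E$ at
mutual distances at least $\e$, and set
\[
J_\psi(E)=\int_1^\infty N_E\Big(\frac1{\psi(t)\sqrt t}\Big)\,
\psi(t)\,e^{-\psi(t)^2/2}\,\frac{dt}t .
\]

\begin{teo}\label{entropy}
Let $E\subset[0,\infty)$ be compact. Then
\[
\P\big(\exists\tau\in E:\ B^\tau(t)>\psi(t)\sqrt t\text{ for arbitrarily large }t\big)
\]
equals $0$ if $E$ is a countable union of sets $E'$ with $J_\psi(E')<\infty$, and
equals $1$ otherwise.
\end{teo}

When $E$ is a point, this is the Kolmogorov--Erd\H{o}s test. Below, $\dim_P$
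denotes packing dimension.

\begin{cor}\label{fastcor}
\begin{itemize}
\item[(1)] For $E=[0,1]$ the probability in Theorem \ref{entropy} is $1$ if and
only if $\int_1^\infty\psi(t)^2e^{-\psi(t)^2/2}t^{-1/2}dt=\infty$. For
$\psi(t)^2=\log t+c\log\log t$ this means $c\le4$.
\item[(2)] For each nonempty compact $E$, almost surely,
\[
\sup_{\tau\in E}\ \limsup_{t\to\infty}\frac{B^\tau(t)}{\sqrt{t\log t}}=\sqrt{\dim_PE}.
\]
\item[(3)] For $0<a\le1$, the set of $\tau$ with
$\limsup_tB^\tau(t)/\sqrt{t\log t}\ge a$ is almost surely nonempty and has
Hausdorff dimension $1-a^2$.
\end{itemize}
\end{cor}

\section{Proofs}
\label{proofs}

Subsection \ref{s:sticky} contains two estimates for coupled pairs, and
Subsection \ref{s:hit} a hitting inequality for reversible processes. In
Subsection \ref{s:tube} we study one Brownian motion in a tube, and in
Subsection \ref{s:two} a coupled pair in a tube. The results of Section
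\ref{slow} are then proved in Subsection \ref{s:cap}. Subsection \ref{s:fast},
which relies only on Subsection \ref{s:sticky}, proves those of Section
\ref{fast}.

We write $\gamma_t$ for the centered Gaussian density of variance $t$, and $\bP$
for the standard Gaussian tail. We write
$f_a(w)=a(2\pi w^3)^{-1/2}e^{-a^2/2w}$ for the density of the Brownian hitting
time of level $a$. The letter $X$ denotes an auxiliary standard Brownian motion.
Constants $c,C$ may change from line to line.

\subsection{Coupled Pairs}
\label{s:sticky}

Let $(B,B')$ be $\theta$-coupled and start from $(x,x')$. Put
\[
\kappa=\sqrt2\,\theta,\qquad \delta=|x-x'|/\sqrt2,\qquad \bar x=(x+x')/2,
\qquad D=|B-B'|/\sqrt2 .
\]
The sticky Brownian motion $D$ is a time change $D(t)=R(t-\Lambda_t)$ of a
reflected Brownian motion $R$ started at $\delta$. The Skorohod local time
$\ell$ of $R$ satisfies $\ell(t-\Lambda_t)=\kappa\Lambda_t$. The martingale
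$(B+B')/2$ is orthogonal to $B-B'$ and has bracket $(t+\Lambda_t)/2$. By Knight's
theorem,
\begin{equation}\label{knight}
\tfrac12(B+B')(t)=\bar x+X\big(\tfrac12(t+\Lambda_t)\big),\qquad
\text{with $X$ independent of $D$.}
\end{equation}

\begin{lem}\label{diag}
The measure $\P(B(u)=B'(u)\in dy)\,du$ has density
\begin{equation}\label{omega}
\omega(u,y)=\int_0^uf_{\delta+\kappa\lambda}(u-\lambda)\,
\gamma_{(u+\lambda)/2}(y-\bar x)\,d\lambda\ \le\ \frac C{\theta\sqrt u}\,\gamma_u(y-\bar x).
\end{equation}
\end{lem}

\begin{proof}
The process $\Lambda$ reaches $\lambda$ at time
$\lambda+\ell^{-1}(\kappa\lambda)$, and $\ell^{-1}(a)$ has density
$f_{\delta+a}$. Changing variables in $\one_{B=B'}du=d\Lambda_u$ and using
(\ref{knight}) gives the formula.

For the bound, note that $\gamma_{(u+\lambda)/2}\le\sqrt2\gamma_u$. If
$\lambda\le u/2$, then $f_a(u-\lambda)\le Cau^{-3/2}e^{-a^2/2u}$, and the
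integral of this over $\lambda$, with $a=\delta+\kappa\lambda$, is at most
$C/(\kappa\sqrt u)$. If $\lambda\ge u/2$, then
$f_{\delta+\kappa\lambda}\le2f_{a_0}$ with $a_0=\delta+\kappa u/2$. This range
contributes at most $4\bP(a_0/\sqrt u)\le C/(\kappa\sqrt u)$.
\end{proof}

\begin{lem}\label{disagree}
Let $x=x'$ and $\theta\sqrt t\le1$. Fix any tube on $[0,t]$. Let $N$ be the event
that $B(t)\ne B'(t)$ or that exactly one of the two paths lies in the tube. For
every $L\ge0$,
\[
\E\big[e^{L|B(t)|/\sqrt t};N\big]\le C_L\,\theta\sqrt t\,e^{L|x|/\sqrt t},
\]
where $C_L$ does not depend on the tube.
\end{lem}

\begin{proof}
We may take $t=1$ and $x=0$. Put $w(y)=e^{L|y|}$. The entrance law of excursions
of $R$ is $2f_y(s)dy$, and $d\ell=\kappa\,d\Lambda$. By the last exit
decomposition, the density of $D(1)$ at $y>0$ is
\[
2\kappa\int_0^1\P(D(u)=0)f_y(1-u)\,du\le4\kappa\bP(y).
\]
Together with (\ref{knight}), this gives
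\begin{equation}\label{apart}
\E\big[w(B(1))+w(B'(1));\,B(1)\ne B'(1)\big]\le C_L\theta .
\end{equation}

The paths $r=B\vee B'$ and $l=B\wedge B'$ are Brownian motions with drifts
$\pm\theta\one_{B=B'}$. By the Girsanov theorem and the Cauchy--Schwarz
inequality, for any functional $\Psi$, both $\E\Psi(r)$ and $\E\Psi(l)$ are
within $(e^{\theta^2}-1)^{1/2}\|\Psi(X)\|_2$ of $\E\Psi(X)$.

Let $U$ be an increasing set of paths, and take
$\Psi(\pi)=\one_U(\pi)w(\pi(1))$. If exactly one of $B,B'$ is in $U$, then
$r\in U$ and $l\notin U$. Therefore
\begin{multline*}
\E\big[w(B(1));\,B(1)=B'(1),\ \one_U(B)\ne\one_U(B')\big]\\
\le\E\Psi(r)-\E\Psi(l)+\E[w(l(1));\,B(1)\ne B'(1)]\le C_L\theta .
\end{multline*}
A tube is the difference of two increasing sets, so the lemma follows from this
and (\ref{apart}).
\end{proof}

\subsection{A Hitting Inequality}
\label{s:hit}

By (W1) and (W2), the transition operators $P_\theta$ of the DyBW form a strongly
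continuous self-adjoint semigroup on the $L^2$ space of the Brownian web. Define
the self-adjoint operator $H\ge1$ by $e^{-\theta H}=e^{-\theta}P_\theta$. For
$y\in L^2$, the spectral theorem shows that $\langle y,P_\theta y\rangle$ is
nonincreasing in $\theta$, and that
\begin{align}
\|H^{1/2}y\|^2&=\|y\|^2+\lim_{\theta\downarrow0}\frac1{2\theta}
\E\big[(y(\W(\theta))-y(\W(0)))^2\big],\label{plus}\\
\|H^{-1/2}y\|^2&=\int_0^\infty e^{-\theta}\langle y,P_\theta y\rangle\,d\theta.
\label{minus}
\end{align}
For absolutely continuous $F:\R\to L^2$ define the quadratic form
\[
[F,F]=\frac12\int_\R\big(\|H^{1/2}F(\tau)\|^2+\|H^{-1/2}F'(\tau)\|^2\big)\,d\tau .
\]

\begin{lem}\label{hit}
Let $E\subset[0,\infty)$ be finite, and let ${\cal A}$ be a measurable set of
webs. If $F(\tau)\ge1$ almost everywhere on ${\cal A}$ for each $\tau\in E$, then
\[
\P(\exists\tau\in E:\W(\tau)\in{\cal A})\le2[F,F].
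\]
\end{lem}

\begin{proof}
Call the probability $P$. Let $\tau_1<\tau_2<\cdots$ be the points of $E$, and
let $\sigma$ be the first of them at which $\W\in{\cal A}$. Define $u_i\ge0$ by
$u_i(\W(\tau_i))=\P(\sigma=\tau_i\,|\,\W(\tau_i))$. Each $u_i$ vanishes off
${\cal A}$, and $\sum_i\E u_i=P$. As in \cite{FS89}, the Markov property gives
\[
\sum_{j\le i}\langle u_j,P_{\tau_i-\tau_j}u_i\rangle
=\E[u_i(\W(\tau_i));\,\sigma\le\tau_i]\le\E u_i .
\]
Let $U(\tau)=\sum_ie^{-|\tau-\tau_i|H}u_i$. For $\lambda>0$ and scalar functions
$b\in H^1(\R)$, integration by parts gives
\[
\frac12\int_\R\Big(\lambda e^{-\lambda|\tau|}b(\tau)
+\lambda^{-1}(e^{-\lambda|\tau|})'\,b'(\tau)\Big)d\tau=b(0).
\]
By the spectral theorem, $[U,F]=\sum_i\langle u_i,F(\tau_i)\rangle\ge P$ whenever
$[F,F]<\infty$. Likewise
\[
[U,U]=\sum_{i,j}e^{-|\tau_i-\tau_j|}\langle u_j,P_{|\tau_i-\tau_j|}u_i\rangle\le2P,
\]
since all the inner products are nonnegative. Hence
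$P^2\le[U,U][F,F]\le2P[F,F]$.
\end{proof}

\subsection{One Path in a Tube}
\label{s:tube}

Assume (D), where we may take $\beta\ge1$. Write $t_k=4^k$, $A_k=A(t_k)$ and
$q_k=q(t_k)$ for $k\ge0$. Let $t_{-1}=0$ and $q_{-1}=1$, and let $A_{-1}$ be the
set of all paths.

Fix $n$. By the Lindel\"of property, each $A_k$ is determined by the constraints
at countably many times. We can therefore discard all but finitely many
constraints in such a way that $q_0,\dots,q_n$ are at most doubled. This enlarges
the sets $A_k$, and preserves (D) and (D$'$) along $t_0,\dots,t_n$ up to a factor
of two. {\it In this subsection and the next we work with these finitely many
constraints, and all indices are at most $n$.} No constant will depend on $n$ or
on the set of constraints.

We use two standard facts \cite{BL76}. Marginals of log-concave functions are
log-concave. Also, conditioning a Gaussian vector on a convex set does not
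increase the variance of a linear functional. Applying the second fact to all
exponential tilts shows that, after conditioning, the centered functional is
sub-Gaussian with the original variance.

Let $G_{s,t}(x,y)$ be the transition density from time $s$ to time $t$ of
Brownian motion killed when it violates a constraint in $(s,t)$. It is smooth and
positive.

\begin{lem}\label{mixed}
We have $0\le\partial_x\partial_y\log G_{s,t}(x,y)\le1/(t-s)$. Consequently,
\begin{equation}\label{cross}
G_{s,t}(x,y)\,G_{s,t}(x',y')\le e^{|x-x'||y-y'|/(t-s)}\,G_{s,t}(x,y')\,G_{s,t}(x',y).
\end{equation}
\end{lem}

\begin{proof}
We use induction on the number of constraints. If there are none, the derivative
equals $1/(t-s)$. Otherwise let $u$ be the first constraint time and $J$ the
interval allowed at that time. Then
$G_{s,t}(x,y)=\int_J\gamma_{u-s}(z-x)G_{u,t}(z,y)\,dz$, so that
\[
\partial_x\partial_y\log G_{s,t}(x,y)
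=\Cov\Big(\frac Z{u-s},\ \partial_y\log G_{u,t}(Z,y)\Big).
\]
Here $Z$ is the position at time $u$ of the Brownian bridge conditioned on the
constraints, so $\Var Z\le(u-s)(t-u)/(t-s)$. By induction, the second argument is
a nondecreasing function of $Z$ with Lipschitz constant $1/(t-u)$. The bounds
follow, and integrating them over a rectangle gives (\ref{cross}).
\end{proof}

Let $B$ be a Brownian motion from the origin and let
$\P_m=\P(\cdot\,|\,B\in A_m)$. Let $h_m(u,x)$ be the probability that a Brownian
motion at $x$ at time $u$ obeys the constraints in $(u,t_m]$.

\begin{lem}\label{harnack}
For $0\le k\le m$ and $L\ge0$,
\[
{\rm(i)}\ \ \E_m\,e^{L|B(t_k)|/2^k}\le C_L,\qquad\qquad
{\rm(ii)}\ \ h_m(t_k,x)\le C\,\frac{q_m}{q_k}\,e^{C|x|/2^k}.
\]
\end{lem}

\begin{proof}
(i) Put $z_k=B(t_k)/2^k$. Under $\P_m$, the variable $z_k-\E_mz_k$ is
sub-Gaussian with variance parameter one. So it is enough to bound $\E_m|z_k|$.
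By (D), $\P_{k+1}\le C\P_k$, and hence
\[
|\E_{k+1}z_{k+1}-\tfrac12\E_kz_k|\le C\,\E_k|z_{k+1}-\tfrac12\E_kz_k|\le C.
\]
Since $|\E_0z_0|\le1/q_0$, induction gives $\E_k|z_k|\le C$, and then
$\E_{k+1}|z_k|\le C$.

Now let $m>k$, $s=t_k$ and $t=t_{k+1}$. By the Markov property,
$\chi(y)=\E_m[B(s)\,|\,B(t)=y]$ does not depend on $m$. Its derivative is the
conditional covariance of $B(s)$ and $\partial_y\log G_{s,t}(B(s),y)$. The
conditional variance of $B(s)$ is at most $s(t-s)/t$, so Lemma \ref{mixed} gives
$0\le\chi'\le s/t=1/4$. Thus
\[
|\E_mz_k-\E_{k+1}z_k|\le\tfrac12\big(\E_m|z_{k+1}|+\E_{k+1}|z_{k+1}|\big).
\]
It follows that $\E_m|z_k|\le C+\frac12\E_m|z_{k+1}|$. Backward induction from
$k=m$ proves (i).

(ii) We may assume $m>k$. Rescale so that $s=t_k=1$ and $t=t_{k+1}=4$. Write
$G=G_{s,t}$, and let $\rho$ be the law of $B(s)$ under $\P_k$. By (i) there is a
constant $M\ge1$ such that $\{|B(s)|\le M,\ |B(t)|\le M\}$ has probability at
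least $1/2$ under both $\P_{k+1}$ and $\P_m$. In particular,
\[
\int_{|x'|\le M}\int_{|y'|\le M}\rho(dx')\,G(x',y')\,dy'\ge\frac{q_{k+1}}{2q_k}\ge c .
\]
Let $\tilde h(y)$ be $h_m(t,y)$ times the indicator of the interval allowed at
time $t$, so that $h_m(s,x)=\int G(x,y)\tilde h(y)dy$. Take $|x|\le M+1$.
Integrate (\ref{cross}) against $\tilde h(y)dy\,\rho(dx')\,dy'$ over $y\in\R$ and
$|x'|,|y'|\le M$. Since $\int G(x,y')dy'\le1$, we get
\[
c\,h_m(s,x)\le\iint\rho(dx')G(x',y)\tilde h(y)e^{M(|y|+M)}dy
=\frac{q_m}{q_k}\,\E_me^{M(|B(t)|+M)}\le C\frac{q_m}{q_k}.
\]
On the other hand $\int_{|x|\le M}h_m(s,x)\rho(dx)\ge q_m/(2q_k)$, so
$h_m(s,x_0)\ge q_m/(2q_k)$ for some $|x_0|\le M$. Since $\log h_m(s,\cdot)$ is
concave, these two bounds imply (ii) for all $x$.
\end{proof}

\subsection{Two Paths in a Tube}
\label{s:two}

For $0\le k\le m$ define
\[
M_{m,k}(\pi)=\one_{A_k}(\pi)\,h_m(t_k,\pi(t_k)),\qquad
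d_{m,k}=M_{m,k}-M_{m,k-1},\qquad v_{m,k}=q_m^2/q_k,
\]
with $M_{m,-1}=0$. We regard $M_{m,k}$ and $d_{m,k}$ as functions of the web
through its path from the origin. Note that $M_{m,m}=\one_{A_m}$. By Lemma
\ref{harnack},
\begin{equation}\label{L2}
\|d_{m,k}\|^2\le\|M_{m,k}\|^2\le Cv_{m,k}.
\end{equation}
Let $(B,B')$ be a $\theta$-coupled pair from the origin. Both $M_{m,k}(B)$ and
$M_{m',k}(B')$ are martingales in $k\ge0$ for the filtration ${\cal F}_{t_k}$. So
$\langle d_{m,k},P_\theta d_{m',k'}\rangle=0$ for $k\ne k'$ and all $\theta$. By
the spectral theorem,
\begin{equation}\label{orth}
d_{m,k}\text{ and }d_{m',k'}\text{ are orthogonal in both norms }
\|H^{\pm1/2}\cdot\|\text{ when }k\ne k'.
\end{equation}

\begin{lem}\label{energy}
We have $\|H^{1/2}d_{m,k}\|^2\le\|H^{1/2}M_{m,k}\|^2\le C2^kv_{m,k}$.
\end{lem}

\begin{proof}
The first inequality follows from (\ref{orth}). For the second, let
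$\theta\le2^{-k}$ and write $M=M_{m,k}$. For $0\le i\le k$, let $N_i$ be the
event that $B(t_{i-1})=B'(t_{i-1})$ and that the event of Lemma \ref{disagree}
occurs for the constraints in $(t_{i-1},t_i]$. If $M(B)\ne M(B')$, then some
$N_i$ occurs. By exchangeability and Lemma \ref{harnack}(ii),
\[
\E\big[(M(B)-M(B'))^2\big]\le C\frac{q_m^2}{q_k^2}\sum_{i=0}^k
\E\big[\one_{A_k}(B)\,e^{C|B(t_k)|/2^k};N_i\big].
\]
Put $\eta=1/(4\beta)$. H\"older's inequality, Lemma \ref{harnack}(ii) and (D)
give
\begin{align*}
\E\big[\one_{A_k}(B)\,e^{C|B(t_k)|/2^k}\,\big|\,{\cal F}_{t_i}\big]
&\le C\,\one_{A_i}(B)\,(q_k/q_i)^{1-\eta}\,e^{C|B(t_i)|/2^i}\\
&\le C\,\one_{A_{i-1}}(B)\,2^{(k-i)/2}\,(q_k/q_i)\,e^{C|B(t_i)|/2^i}.
\end{align*}
By Lemmas \ref{disagree} and \ref{harnack}(i),
\[
\E\big[\one_{A_{i-1}}(B)\,e^{C|B(t_i)|/2^i};N_i\big]\le C\theta2^iq_{i-1}\le C\theta2^iq_i .
\]
Summing over $i$ yields $\E[(M(B)-M(B'))^2]\le C\theta2^kv_{m,k}$. Now use
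(\ref{plus}) and (\ref{L2}).
\end{proof}

\begin{lem}\label{twopoint}
Let $0<\theta\le1$ and $j=\lfloor\log_2(1/\theta)\rfloor$. Then
\begin{equation}\label{pair}
\Pi_m:=\P(B\in A_m,\ B'\in A_m)\le C\,q_m^2/q_{j\wedge m}.
\end{equation}
If {\rm(D$'$)} also holds, then $\|H^{-1/2}d_{m,k}\|^2\le C2^{-k}v_{m,k}$.
\end{lem}

\begin{proof}
For $m\le j+1$, (\ref{pair}) follows from $\Pi_m\le q_m$ and (D). For $m\ge j$
set $R_m=\Pi_mq_j/q_m^2$. We estimate
$c_{m,k}(\theta)=\E[d_{m,k}(B)d_{m,k}(B')]$ for $j+2\le k\le m$.

The martingale $\one_{A(u)}(B)h_m(u,B(u))$ has differential
$\one_{A(u)}(B)\,\partial_xh_m(u,B(u))\,dB(u)$, and similarly for $B'$. Therefore
\[
c_{m,k}(\theta)=\E\int_{t_{k-1}}^{t_k}\one_{A(u)}(B)\one_{A(u)}(B')\,
\big(\partial_xh_m(u,B(u))\big)^2\,\one_{B(u)=B'(u)}\,du .
\]
We drop the constraints after time $t_{k-2}$ from the first two indicators,
condition on ${\cal F}_{t_{k-2}}$, and apply Lemma \ref{diag}. Let $X$ start at
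time $t_{k-2}$ from $\bar x=(B+B')(t_{k-2})/2$. The conditional expectation of
the integral is at most $\one_{A_{k-2}}(B)\one_{A_{k-2}}(B')$ times
\[
C2^{j-k}\,\E\int_{t_{k-1}}^{t_k}\big(\partial_xh_m(u,X(u))\big)^2du
\le C2^{j-k}\,\E\big[h_m(t_k,X(t_k))^2\big]
\le C2^{j-k}\frac{q_m^2}{q_k^2}\,e^{C|\bar x|/2^k}.
\]
The first inequality holds because $h_m(u,X(u))$ is a nonnegative martingale
between constraint times and can only jump upwards at those times. The second is
Lemma \ref{harnack}(ii).

Let $0<\eta<1$. By Lemma \ref{harnack}(i) and the Cauchy--Schwarz inequality,
$\E[\one_{A_j}(B)\one_{A_j}(B')e^{L|\bar x|/2^k}]\le C_Lq_j$. So H\"older's
inequality and (D) give
\[
\E\big[\one_{A_{k-2}}(B)\one_{A_{k-2}}(B')e^{C|\bar x|/2^k}\big]
\le C_\eta\,\Pi_{k-2}^{1-\eta}q_j^\eta
\le C_\eta\,R_{k-2}^{1-\eta}\,\frac{q_k^2}{q_j}\,2^{4\beta\eta(k-j)} .
\]
We conclude that
\begin{equation}\label{cmk}
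c_{m,k}(\theta)\le C_\eta\,2^{-(1-4\beta\eta)(k-j)}\,\frac{q_m^2}{q_j}\,R_{k-2}^{1-\eta}.
\end{equation}

By orthogonality and (\ref{L2}),
$\Pi_m\le Cv_{m,j+1}+\sum_{k=j+2}^mc_{m,k}(\theta)$ for $m\ge j+2$. Take
$\eta=1/(8\beta)$ in (\ref{cmk}). Then $R=\max_{j\le m\le n}R_m$ is finite and
satisfies $R\le C+CR^{1-\eta}$. Hence $R\le C$, which proves (\ref{pair}).

Now assume (D$'$) and take $\eta=\alpha/(4\beta)$. Since
$q_k/q_j\le C2^{-2\alpha(k-j)}$, (\ref{cmk}) and (\ref{L2}) give
\[
c_{m,k}(\theta)\le Cv_{m,k}\min\{1,(2^k\theta)^{-1-\alpha}\},\qquad0<\theta\le1 .
\]
For $\theta>1$ we have $c_{m,k}(\theta)\le c_{m,k}(1)$. The last claim follows
from (\ref{minus}).
\end{proof}

\subsection{The Capacity Test (Proofs of Theorem \ref{capacity} and Corollary \ref{roots})}
\label{s:cap}

\subsubsection{The Lower Bound}

Here $A_n$ and $q_n$ refer to the original tube. Discarding constraints only
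enlarges the tube, so (\ref{pair}) implies
\[
\P(B^\tau\in A_n,\ B^\sigma\in A_n)\le Cq_n^2\,\varphi(|\tau-\sigma|),
\qquad\tau,\sigma\in[0,1].
\]
Let $\nu$ be a probability measure on $E$ with finite $\varphi$-energy $I_\nu$.
It has no atoms, so there is a continuous decreasing function
$w:[0,1]\to[1,\infty]$, with $w(0)=\infty$, such that $\nu$ has finite
$w\varphi$-energy. Set
\[
\nu_n(d\tau)=q_n^{-1}\one_{A_n}(B^\tau)\,\nu(d\tau).
\]
Then $\E\nu_n(E)=1$ and $\E[\nu_n(E)^2]\le CI_\nu$, and the expected $w$-energy
of $\nu_n$ is bounded in $n$. By the Paley--Zygmund and Markov inequalities,
there is $M<\infty$ such that, for each $n$, with probability at least $c/I_\nu$
the measure $\nu_n$ has mass at least $1/2$ and $w$-energy at most $M$. With at
least the same probability this happens for infinitely many $n$.

On that event a subsequence converges weakly to a nonzero measure $\nu_\infty$
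on $E$ with finite $w$-energy. This measure has no atoms, so by (W2)
$\nu_\infty$-almost every $\tau$ is a continuity point of $\tau\mapsto B^\tau$.
Every point in its support lies in the closure of $\{\sigma:B^\sigma\in A_n\}$
for all $n$. Since the sets $A_n$ are closed, $B^\tau\in A$ for
$\nu_\infty$-almost every $\tau$. This proves (a). Taking $\nu$ to be Lebesgue
measure gives the lower bound in (b), because $I=2\int_0^1\varphi$.

\subsubsection{The Upper Bounds}

Fix $n$ and pass to finitely many constraints as in Subsection \ref{s:tube}. We
bound the probability that $B^\tau\in A_n$ for some $\tau\in E$. By (W2), the map
$\tau\mapsto\one_{A_n}(B^\tau)$ is piecewise constant and right-continuous. We
may therefore replace $E$ by a countable dense subset containing all points of
$E$ that are isolated from the right. Thus it suffices to obtain bounds that are
uniform over finite subsets $E_0\subset E$.

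\medskip\noindent{\bf Proof of (b).} Let $a_0,\dots,a_n\ge0$ have sum one. Put
$y=\sum_ma_m\one_{A_m}$ and $F(\tau)=e^{-{\rm dist}(\tau,[0,1])}y$. Then
$F(\tau)\ge1$ on $A_n$ for $\tau\in[0,1]$. We use $H\ge1$, (\ref{orth}), Lemma
\ref{energy} with $v_{m,k}\le q_m$, and Young's convolution inequality, to get
\[
[F,F]\le C\|H^{1/2}y\|^2\le C\sum_k\Big(\sum_{m\ge k}a_m\sqrt{2^kq_m}\Big)^2
\le C\sum_ma_m^2\,2^mq_m .
\]
Choose $a_m$ proportional to $1/(2^mq_m)$. By Lemma \ref{hit}, the probability
is at most $C/\sum_{m\le n}(2^mq_m)^{-1}$. By (D), the full series is comparable
to $I$. Letting $n\to\infty$ proves (b).

\medskip\noindent{\bf Proof of (c).} Let ${\cal D}_m$ be the partition of $[0,1]$
into $2^m$ dyadic intervals, and let $V_m(\tau)\in{\cal D}_m$ be the interval
containing $\tau$. Let $\nu$ minimize
\[
Q(\nu)=\sum_{m=0}^n\frac1{q_m}\sum_{V\in{\cal D}_m}\nu(V)^2
\]
among probability measures on $E_0$, and call the minimum $Q$. Moving a little
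mass to $\tau\in E_0$ shows that $\sum_m\nu(V_m(\tau))/q_m\ge Q$. For
$V\in{\cal D}_m$ set $a_V=\nu(V)/(q_mQ)$, and let
$s_m^2=\sum_{V\in{\cal D}_m}a_V^2$. Then
\begin{equation}\label{weights}
\sum_ma_{V_m(\tau)}\ge1\quad\text{for }\tau\in E_0,\qquad\qquad\sum_ms_m^2q_m=1/Q .
\end{equation}

The martingale increment $d_{m,k}$ decorrelates over a dynamical time of order
$2^{-k}$, so we give it a coefficient that varies on that scale. For $k\le m$
define
\[
b_{m,k}(\tau)=\max_{V\in{\cal D}_m}a_V\,e^{-2^k{\rm dist}(\tau,V)},\qquad
F(\tau)=\sum_{m=0}^n\sum_{k=0}^mb_{m,k}(\tau)\,d_{m,k}.
\]
The coefficient $b_{m,k}$ is nonincreasing in $k$, and $M_{m,k}\ge0$. Summation
by parts therefore gives, for $\tau\in[0,1]$,
\[
\sum_{k=0}^mb_{m,k}(\tau)\,d_{m,k}
=b_{m,m}(\tau)\one_{A_m}+\sum_{k<m}(b_{m,k}-b_{m,k+1})(\tau)\,M_{m,k}
\ge a_{V_m(\tau)}\one_{A_m}.
\]
By (\ref{weights}), $F(\tau)\ge1$ on $A_n$ for every $\tau\in E_0$.

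Next, $|b_{m,k}'|\le2^kb_{m,k}$ and $\int b_{m,k}^2\le2^{1-k}s_m^2$. So Lemmas
\ref{energy} and \ref{twopoint} give
\[
[\,b_{m,k}d_{m,k},\ b_{m,k}d_{m,k}\,]\le Cs_m^2v_{m,k}\le Cs_m^2q_m\,4^{-\alpha(m-k)},
\]
where the last step uses (D$'$). By (\ref{orth}), Young's inequality and
(\ref{weights}),
\[
[F,F]\le C\sum_k\Big(\sum_{m\ge k}s_m\sqrt{q_m}\,2^{-\alpha(m-k)}\Big)^2\le C/Q .
\]
By Lemma \ref{hit}, $\P(\exists\tau\in E_0:B^\tau\in A_n)\le C/Q$.

It remains to compare $Q$ with the capacity. Let
$\varphi_n(r)=\sum_{m\le n}(1-2^{m-1}r)_+/q(t_m)$, where $q$ is that of the
original tube. We have
\[
(\nu\otimes\nu)(|\tau-\sigma|\le2^{1-m})\le5\sum_{V\in{\cal D}_m}\nu(V)^2 .
\]
Hence $Q\ge c\,e_n$, where $e_n$ is the least $\varphi_n$-energy of a probability
measure on $E$. The kernels $\varphi_n$ are continuous, and by (D) they increase
to a limit that is at least $c\varphi$. Since $E$ is compact,
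$\lim_ne_n\ge c/\Cp(E)$. This proves (c). \qed

\subsubsection{Proof of Corollary \ref{roots}}

For an integer $N\ge1$, consider the tube that imposes
$a\sqrt t\le\pi(t)\le b\sqrt t$ for $t\ge N$ and nothing earlier. The process
$e^{-s/2}B(e^s)$ is a stationary Ornstein--Uhlenbeck process with generator
$\frac12(\partial_x^2-x\partial_x)$. Expand the constant function in Dirichlet
eigenfunctions on $(a,b)$. The lowest one is positive, so $q(t)\asymp t^{-p/2}$,
with constants depending on $N$. Thus (D) and (D$'$) hold and
$\varphi(r)\asymp r^{-p}$. Taking the union over $N$ in Theorem
\ref{capacity}(c) proves (1).

For $p\ge1$ an interval has zero capacity, so by stationarity ${\cal S}(a,b)$ is
empty. Let $p<1$. For each $N$, an interval of length $r$ contains an exceptional
time with probability at most $Cr^p$, and a covering argument gives
$\dim{\cal S}(a,b)\le1-p$. In the proof of Theorem \ref{capacity}(a), take $\nu$
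to be Lebesgue measure and $w(r)=r^{-s}$ with $0<s<1-p$. With positive
probability, ${\cal S}(a,b)$ carries a nonzero measure of finite $s$-energy, and
so has dimension at least $s$.

Finally, the event $\{\dim{\cal S}(a,b)\ge s\}$ is invariant under the scaling
of Section \ref{web}. For each fixed $\tau$, the path $B^\tau$ is the limit as
$\e\downarrow0$ of the path of $\W(\tau)$ started from position $0$ at time $\e$.
So the event can be approximated in probability by events depending only on a
slab $\R\times(\e,1/\e)$. By (W4), such an event is independent of its image
under a sufficiently large rescaling. The invariant event thus has probability
zero or one, and (2) follows. \qed

\subsection{The Entropy Test (Proofs of Theorem \ref{entropy} and Corollary \ref{fastcor})}
\label{s:fast}

Define $s_1=1$ and
\[
\psi_n=\psi(s_n),\qquad s_{n+1}=s_n(1+\psi_n^{-2}),\qquad
\e_n=\frac1{\psi_n\sqrt{s_n}} .
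\]
Then $s_n\to\infty$. We claim that, for every bounded set $E$,
\begin{equation}\label{series}
J_\psi(E)<\infty\quad\Longleftrightarrow\quad\sum_nN_E(\e_n)\,\bP(\psi_n)<\infty .
\end{equation}
Let $Y(t)$ be the integrand of $J_\psi(E)$ with respect to $dt/t$. We have
$N_E(\e/c)\le3cN_E(\e)$ for $c\ge1$, and $x^2e^{-x^2/2}$ is nonincreasing on
$[1,\infty)$ up to a constant factor. Hence $Y(t')\le CY(t)$ for
$t\le t'\le2t$. Also $N_E(\e_n)\bP(\psi_n)\asymp Y(s_n)\psi_n^{-2}$. So the $n$th
term of the series is at least $c\int_{s_n}^{s_{n+1}}Y\,dt/t$ and, for $n\ge2$,
at most $C\int_{s_{n-1}}^{s_n}Y\,dt/t$. This proves (\ref{series}).

\subsubsection{The Convergent Case}

Let $V\subset[0,\infty)$ be an interval of length $2\e_n$. By stationarity, (W3)
and the reflection principle,
\begin{multline}\label{first}
\P\big(\exists\tau\in V,\ t\in[s_n,s_{n+1}]:\ B^\tau(t)>\psi(t)\sqrt t\big)\\
\le2\bP\Big(\frac{\psi_n-4/\psi_n}{(1+\psi_n^{-2})^{1/2}}\Big)\le C\bP(\psi_n).
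\end{multline}
A set $E'$ is covered by $N_{E'}(\e_n)$ such intervals. If $J_\psi(E')<\infty$,
then by (\ref{series}) and the Borel--Cantelli lemma, $E'$ almost surely
contains no exceptional time. The same is then true of a countable union of such
sets.

\subsubsection{A Covariance Estimate}

Let ${\cal E}(n,\tau)=\{B^\tau(s_n)>\psi_n\sqrt{s_n}\}$, an event of probability
$\bP(\psi_n)$. Fix $m\le n$ and $\sigma,\tau\ge0$, and put
\[
\rho=\sqrt{s_m/s_n},\qquad x=\sqrt{2s_m}\,|\tau-\sigma|,\qquad\zeta=\rho\,\psi_m\psi_n .
\]

\begin{lem}\label{cov}
The covariance $\Cov$ of the indicators of ${\cal E}(m,\sigma)$ and
${\cal E}(n,\tau)$ satisfies
\begin{align}
\Cov&\le C\,\frac\zeta{1+x}\,\bP(\psi_m)\bP(\psi_n)\qquad\text{if }\zeta\le1+x,\label{far}\\
\Cov&\le C\,\bP(\psi_m)\exp\big(-c\,\psi_n^2(1-\rho)-c\min\{x\psi_n,\psi_n^2\}\big).\label{near}
\end{align}
\end{lem}

\begin{proof}
Rescale so that $s_m=1$. Then $s_n=t:=\rho^{-2}$, the coupled pair has
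$\kappa=x$, and the two levels are $a=\psi_m$ and $b=\psi_n/\rho$. Suppose first
that $x>0$. Writing both indicators as stochastic integrals and using
(\ref{omega}), we get
\begin{align*}
\Cov&=\E\int_0^1\gamma_{1-u}(a-B(u))\,\gamma_{t-u}(b-B(u))\,\one_{B(u)=B'(u)}\,du\\
&=\iint_{0<\lambda<u<1}f_{x\lambda}(u-\lambda)\,\gamma_\Gamma(a,b)\,d\lambda\,du .
\end{align*}
Here $\gamma_\Gamma$ is the centered bivariate Gaussian density with covariance
matrix
\[
\Gamma=\Gamma_\lambda-\frac{u-\lambda}2\begin{pmatrix}1&-1\\-1&1\end{pmatrix},
\qquad\Gamma_\lambda=\begin{pmatrix}1&\lambda\\\lambda&t\end{pmatrix}.
\]
We have $\Gamma^{-1}\ge\Gamma_\lambda^{-1}$. With $v=(u+\lambda)/2$,
\[
\det\Gamma=(1-u)(t-u)+v(1+t-2u)\ge(t-u)(1-u+v)\ge t(1-u)/2 .
\]
By the strong Markov property,
$\int_\lambda^1f_{x\lambda}(u-\lambda)\gamma_{1-u}(0)\,du=\gamma_{1-\lambda}(x\lambda)$.
Therefore
\begin{equation}\label{covint}
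\Cov\le C\rho\int_0^1\exp\Big(-\frac{Z_\lambda}2-\frac{x^2\lambda^2}{2(1-\lambda)}\Big)
\frac{d\lambda}{\sqrt{1-\lambda}},\qquad
Z_\lambda=\frac{\psi_m^2-2\zeta\lambda+\psi_n^2}{1-\rho^2\lambda^2}.
\end{equation}
If $x=0$, the same stochastic integrals give
$\Cov=\int_0^1\gamma_{\Gamma_\lambda}(a,b)\,d\lambda$, which is Plackett's
formula, and (\ref{covint}) still holds.

For (\ref{far}), use $Z_\lambda\ge\psi_m^2+\psi_n^2-2\zeta\lambda$ and
$\rho\,e^{-(\psi_m^2+\psi_n^2)/2}\le C\zeta\,\bP(\psi_m)\bP(\psi_n)$. If
$\zeta\le1+x$, then $\zeta\lambda-x^2\lambda^2/2\le3-x\lambda$. So the remaining
integral is at most $C/(1+x)$.

For (\ref{near}), put $y=1-\lambda$. Since $\psi_m\le\psi_n$,
\[
Z_\lambda=\psi_m^2+\frac{(\psi_n-\rho\lambda\psi_m)^2}{1-\rho^2\lambda^2}
\ge\psi_m^2+\frac{\psi_n^2}2(1-\rho\lambda)
\ge\psi_m^2+\frac{\psi_n^2}4(1-\rho+y).
\]
Considering $y\ge1/2$ and $y<1/2$ separately gives
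\[
\frac{\psi_n^2y}{16}+\frac{x^2(1-y)^2}{2y}\ge c\min\{x\psi_n,\psi_n^2\}.
\]
What remains of the integral in (\ref{covint}) is
$\int_0^1e^{-\psi_n^2y/16}y^{-1/2}dy\le C/\psi_m$. This proves (\ref{near}).
\end{proof}

\subsubsection{The Divergent Case}

\begin{lem}\label{io}
Let $J_\psi(E')=\infty$, and let $E_n\subset E'$ consist of $N_{E'}(\e_n)$ points
at mutual distances at least $\e_n$. Almost surely, infinitely many of the events
${\cal E}(n,\tau)$ with $\tau\in E_n$ occur.
\end{lem}

\begin{proof}
Let $S_N$ count the events with $n\le N$ that occur. By (\ref{series}),
$\E S_N\to\infty$. Fix $\delta\in(0,1)$, $m$ and $\sigma\in E_m$. Call a pair
$(n,\tau)$ with $n\ge m$ and $\tau\in E_n$ {\it close} if $\zeta>\delta(1+x)$. We
show that the covariances of ${\cal E}(m,\sigma)$ with the events of all close
pairs add up to at most $C_\delta\bP(\psi_m)$.

A close pair has $\rho>\delta/\psi_n^2$ and $x<\psi_n^2/\delta$. For fixed $n$,
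the values of $x\psi_n$ on each side of $\sigma$ are at least $\rho$ apart. So
\[
\sum_{\tau:\ (n,\tau)\text{ close}}e^{-c\min\{x\psi_n,\psi_n^2\}}
\le\frac C\rho+\frac{C_\delta\psi_n^3}\rho\,e^{-c\psi_n^2}\le\frac{C_\delta}\rho .
\]
By (\ref{near}), it remains to bound the sum of $\rho^{-1}e^{-c\psi_n^2(1-\rho)}$
over those $n\ge m$ with $\rho>\delta/\psi_n^2$. The definition of $s_n$ gives
\[
n-m\le4\psi_n^2\log(1/\rho).
\]
If $\rho\ge1/2$, the term is therefore at most $2e^{-c(n-m)}$. If $\rho<1/2$, it
is at most $C_\delta e^{-c\psi_n^2}$, while $n-m\le C_\delta\psi_n^4$. Both bounds
are summable in $n-m$, uniformly in $m$, as required.

The pairs that are not close are covered by (\ref{far}). Altogether,
\[
\Var S_N\le C\delta\,(\E S_N)^2+C_\delta\,\E S_N .
\]
Since $\delta$ is arbitrary, $S_N/\E S_N\to1$ in probability. As $S_N$ is
nondecreasing, it tends to infinity almost surely.
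\end{proof}

Call a set {\it small} if it is a countable union of sets on which $J_\psi$ is
finite, and suppose the compact set $E$ is not small. Remove from $E$ every
rational open interval $V$ for which $E\cap V$ is small, and call the remainder
$E^*$. The removed part of $E$ is small. So $E^*$ is nonempty and compact, and
$J_\psi(E^*\cap V)=\infty$ for every rational open interval $V$ that meets $E^*$.

Let $O_N$ be the set of $\tau\in E^*$ such that, for some $n\ge N$, the event
${\cal E}(n,\sigma)$ occurs for all $\sigma$ in a neighborhood of $\tau$ in
$[0,\infty)$. This set is open in $E^*$. By Lemma \ref{io} and (W2), it almost
surely meets every rational open interval that meets $E^*$. By Baire's theorem,
$\bigcap_NO_N\ne\emptyset$ almost surely, and every point of this intersection is
exceptional. This completes the proof of Theorem \ref{entropy}. \qed

\subsubsection{Proof of Corollary \ref{fastcor}}

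(1) Taking the closure of a set does not affect the finiteness of $J_\psi$. By
Baire's theorem, $[0,1]$ is therefore small if and only if $J_\psi$ is finite on
some interval. For any interval $V$ we have $N_V(\e)\asymp1/\e$, which gives the
stated integral.

(2) Take $\psi(t)=1\vee a\sqrt{\log t}$. Then
$\bP(\psi_n)=\e_n^{a^2+o(1)}$, $\e_{n+1}/\e_n\to1$, and
$\sum_n\e_n^\delta<\infty$ for every $\delta>0$. By (\ref{series}), $J_\psi(E')$
is finite if the upper Minkowski dimension of $E'$ is less than $a^2$, and
infinite if it is greater than $a^2$. The packing dimension of $E$ is the
infimum, over countable covers of $E$, of the supremum of the upper Minkowski
dimensions of the pieces. So (2) follows from Theorem \ref{entropy}.

(3) The set is nonempty by (1) with $c=0$. Apply (\ref{first}) with
$\psi(t)=1\vee a'\sqrt{\log t}$, where $a'<a$. For every $N$, the part of the set
in $[0,1]$ is covered by random intervals of lengths $2\e_n$, $n\ge N$, and the
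expected number of those of length $2\e_n$ is at most $\e_n^{a'^2-1+o(1)}$. By
stationarity, the dimension of the whole set is at most $1-a^2$.

For the lower bound we use a lemma from Section 3 of \cite{KPX00}: a jointly
measurable random subset of $[0,1]$ that almost surely meets each fixed compact
set of Hausdorff dimension greater than $s$ has dimension at least $1-s$ almost
surely. By (2), and since packing dimension dominates Hausdorff dimension, the
lemma applies with $s=a^2$. \qed

\end{document}
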